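\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\sch}{sc}

\begin{document}
\title[Chaotic singularities for Choquard equations]{Classification and chaos for isolated singularities of Choquard equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

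\begin{quote}
{\bf Abstract.}
We study isolated singularities of positive solutions of
$$-\Delta u+\lambda u=I_\alpha[u^p]u^q,\qquad \lambda\in\{0,1\},$$
for exponents at which the equation with $\lambda=0$ has a homogeneous singular solution. For the standard nonlinearity $q=p-1\ge1$ we find a sharp threshold at $N-\alpha=4$. If $N-\alpha\le4$ and $p\ne\frac{N+\alpha}{N-2}$, every radial singularity is removable or asymptotically homogeneous. For every fixed value of $N-\alpha>4$ and all large $N$, there is an interval of exponents $p$ for which radial singularities can be chaotic: every sequence of zeros and ones occurs as the pattern of an infinite tower of bubbles. The dilation flow then has positive entropy, and no countable family of Borel dilation invariants classifies the singularities. The same holds on an open set of pairs $(p,q)$, which contains Sobolev subcritical pairs.
\end{quote}

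\section{Introduction}

This paper deals with the behavior at the origin of positive solutions of the Choquard equation
\begin{equation}\label{local}
-\Delta u+\lambda u=I_\alpha[u^p]u^q\quad{\rm in}\quad B_1\setminus\{0\},
\qquad I_\alpha[u^p](x)=\int_{\R^N}\frac{u(y)^p}{|x-y|^{N-\alpha}}\,dy,
\end{equation}
and of its blow-up limit
\begin{equation}\label{global}
-\Delta u=I_\alpha[u^p]u^q\quad{\rm in}\quad \R^N\setminus\{0\}.
\end{equation}
Here $N\ge3$, $\alpha\in(0,N)$, $p>0$, $q\ge1$ and $\lambda\in\{0,1\}$. A solution is a positive function $u\in C^2(\R^N\setminus\{0\})$ for which $I_\alpha[u^p]$ is finite off the origin and the equation holds pointwise. The standard, variational case is $q=p-1$. It goes back to the models of Pekar and Choquard; see \cite{Lieb} and the survey \cite{MVS}.

For $-\Delta u=u^p$ with $1<p\le\frac{N+2}{N-2}$, isolated singularities were classified by Lions \cite{L}, Aviles \cite{A}, Gidas--Spruck \cite{GS} and Caffarelli--Gidas--Spruck \cite{CGS}; see \cite{BV} for larger $p$. For every $p>\frac N{N-2}$, a nonremovable radial singularity is asymptotically homogeneous, except at the Sobolev exponent. There the profile may be periodic in $\log|x|$, and it is determined up to dilation by one number, the Pohozaev invariant. The periodic classification has been extended to the conformally invariant equations of all orders \cite{FK,Ko,ADK}.

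The corresponding study of the Choquard equation was begun by Chen and Zhou \cite{CZ}; see also \cite{CZ2} for $q<1$ and \cite{GT} for inequalities. For decaying solutions in $\R^N\setminus\{0\}$ with $\lambda=1$, they proved that a singularity is removable or behaves like the fundamental solution if $p+q<\frac{N+\alpha}{N-2}$ and $p,q<\frac N{N-2}$. For the other exponents they showed that it carries no Dirac mass, which leaves its profile undetermined. At the conformal exponent $p=q+1=\frac{N+\alpha}{N-2}$, Andrade, Feng, Piccione and Yang \cite{AFPY} proved symmetry results and conjectured periodic asymptotics. Feng and Yang \cite{FY} then showed that all singular solutions of \eqref{global} are homogeneous or log-periodic, provided $\alpha\le2$, or $\alpha$ is even and $\alpha\le N-4$.

Our purpose is to decide whether a classification of this kind persists away from the conformal exponent. We set
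$$\mu=N-\alpha,\qquad \beta=\frac{2+\alpha}{p+q-1},\qquad \tau=p\beta-\alpha=2-(q-1)\beta,\qquad d=N-2-2\beta .$$
Equation \eqref{global} is invariant under the dilations $u\mapsto k^\beta u(k\,\cdot)$. It has a solution $L|x|^{-\beta}$ with $L>0$ exactly when
\begin{equation}\label{range}
p+q>\frac{N+\alpha}{N-2}\quad{\rm and}\quad 0<\tau<\mu .
\end{equation}
The constant $L$ is unique, and the potential of this solution is a multiple of $|x|^{-\tau}$. If $q=p-1$, then $d=\mu-2\tau$, and $d=0$ means $p=\frac{N+\alpha}{N-2}$. We begin with the positive result.

\begin{theorem}\label{T1}
Assume that $q=p-1\ge1$, that \eqref{range} holds, and that
\begin{equation}\label{four}
d\ne0,\qquad \min\{d,\alpha\}\le4 .
\end{equation}
Let $u$ be a radial solution of \eqref{local}. Then either $u$ extends to a $C^2$ solution in $B_1$, or
$$\lim_{x\to0}|x|^\beta u(x)=L .$$
\end{theorem}

The second condition in \eqref{four} holds for all $p$ if $\mu\le4$ or $\alpha\le4$, and hence always if $N\le8$. Our main result is that for every $\mu>4$ the classification breaks down in high dimensions, and that adding periodic profiles does not repair it. For radial $u$ we write
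$$t=-\log|x|,\qquad w_u(t)=|x|^\beta u(x),\qquad W_u(t)=|x|^\tau I_\alpha[u^p](x).$$

\begin{definition}\label{itin}
Let $C,\Lambda,\ell>0$ be given. A radial function $u$ has itinerary $\omega\in\{0,1\}^\Z$ if $W_u\in C^2$ and

$(a)$ $C^{-1}\le w_u(t)\le C$ and $|W_u'(t)|+|W_u''(t)|\ge C^{-1}$ for all $t$;

$(b)$ the local maximum points of $W_u$ form a sequence $(s_j)_{j\in\Z}$ with $\ell/2\le s_{j+1}-s_j\le2\ell$;

$(c)$ $w_u(s_j)\ge2\Lambda$ if $\omega_j=1$, and $w_u(s_j)\le\Lambda$ if $\omega_j=0$.

\noindent It has itinerary $\omega$ in $B_1$ if the same holds with $t\ge0$ and $j\ge0$.
\end{definition}

\begin{theorem}\label{T2}
For every $\mu>4$ there are $\tau_\mu\in(0,2]$ and an open set $\cT_\mu\subset(0,2)$, containing all but countably many points of $(0,\tau_\mu)$, with the following property. Given $D>0$ and a compact set $\cT\subset\cT_\mu$, there is $N_0$ such that whenever
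$$N\ge N_0,\qquad \alpha=N-\mu,\qquad \tau\in\cT,\qquad |d|\le D,$$
there are $C,\Lambda,\ell>0$ such that for every $\omega\in\{0,1\}^\Z$:

$(i)$ equation \eqref{global} has a radial solution $u$ with itinerary $\omega$, and $w_u$ can be taken periodic if $\omega$ is periodic;

$(ii)$ equation \eqref{local} with $\lambda=1$ has a radial solution $u\in L^p(\R^N)$ which decays exponentially at infinity and has itinerary $\omega$ in $B_1$.

\noindent Moreover, $\tau_\mu\to2$ as $\mu\to\infty$.
\end{theorem}

The numbers $\tau$ and $d$ are independent coordinates for $(p,q)$:
$$p=\frac{2(\alpha+\tau)}{N-2-d},\qquad q=1+\frac{2(2-\tau)}{N-2-d}.$$
The choice $d=\mu-2\tau$ gives the standard equation $q=p-1$. So the bounds $\mu\le4$ and $d\le4$ above cannot be improved. For this equation $0<\tau<2$ corresponds to $2<p<\frac{2\alpha}{\alpha-2}$, which is the whole range of $p>2$ allowed by \eqref{range}. Theorem \ref{T2} covers nearly all of it when $\mu$ is large. The choice $d<0$ gives chaos for nonvariational pairs in the Sobolev subcritical range $p+q<\frac{N+2+2\alpha}{N-2}$.

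We say that $u$ and $\tilde u$ have the same singularity if $\tilde u(x)/(k^\beta u(kx))\to1$ as $x\to0$ for some $k>0$.

\begin{corollary}\label{C1}
In the situation of Theorem \ref{T2}, let $\cX$ be the set of radial solutions of \eqref{global} that have an itinerary, with the topology of $C^2_{loc}(\R^N\setminus\{0\})$.

$(i)$ $\cX$ is compact, and the dilation flow on $\cX$ has positive topological entropy.

$(ii)$ There is a solution of \eqref{local} with $\lambda=1$ whose blow-up limits at the origin realize every itinerary. It is not asymptotic to any homogeneous or log-periodic solution.

$(iii)$ If $\mathcal J:\cX\to\R^{\mathbb N}$ is Borel and dilation invariant, then some level set of $\mathcal J$ contains uncountably many solutions, no two of which have the same singularity.
\end{corollary}

Thus no list of quantities such as a Pohozaev invariant, a neck size or a period can classify these singularities.

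Let us describe the mechanism. Let $N\to\infty$ with $\mu$ fixed. In the variable $t$ a bubble becomes a narrow Gaussian, which can sit at a maximum or at a minimum of $W_u$. Its height is a large negative power of $W_u$. Hence bubbles at the maxima are exponentially smaller than those at the minima, and have almost no effect on the potential. When $\mu>4+2\tau$, the kernel is asymmetric enough that a suitable lattice of point masses sits at the \emph{minima} of its own potential. This lattice sustains the potential, and at each maximum we are free to insert a bubble or not. The main point is to prove that the infinite lattice is nondegenerate, which we do by total positivity.

Symbolic coding of multibump solutions is classical for equations with prescribed periodic coefficients \cite{Se}; see \cite{JPY} for a dynamical approach to the scalar curvature equation. Here the equation is autonomous, and the solution creates the oscillating coefficient itself. The limit from powers to a logarithmic nonlinearity is studied in \cite{WZ}. Gaussian solutions in a quadratic potential appear in \cite{CS}, and the use of the harmonic oscillator to prove nondegeneracy in \cite{DMS}. Our zero counting follows \cite{MSW}, and the sign argument in Lemma \ref{det} is modeled on the sign pattern of inverses of totally positive matrices \cite{BFP}.

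The dimension $N_0$ is not explicit. In Theorem \ref{T2}$(ii)$ the equation is asserted only in the punctured ball. For $q=p-1$ this is unavoidable, since the singularities have finite energy and the Pohozaev identity excludes such decaying solutions in the whole space.

Section 2 contains the analysis of the kernel and of the limiting lattice. Theorem \ref{T1} is proved in Section 3, and Theorem \ref{T2} and Corollary \ref{C1} in Section 4. The bound on zeros is proved in the Appendix.

\section{Preliminary}

Assume \eqref{range} and put $b=\beta(N-2-\beta)>0$. For radial $u$, equation \eqref{local} says that $w=w_u$ and $W=W_u$ satisfy
\begin{equation}\label{EF}
-w''+dw'+(b+\lambda e^{-2t})w=Ww^q\quad(t>0),\qquad W=\cK*w^p,
\end{equation}
where
$$\cK(t)=e^{-\tau t}\int_{S^{N-1}}(1+e^{-2t}-2e^{-t}\sigma_1)^{-\mu/2}\,d\sigma .$$
The kernel $\cK$ is positive and integrable, and decays exponentially at $\pm\infty$. We write $\hat f(\xi)=\int f(t)e^{-i\xi t}dt$. The classical formula for $I_\alpha[|x|^{-z}]$ with $z=\alpha+\tau+i\xi$ gives
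\begin{equation}\label{symbol}
\hat\cK(\xi)=\frac{\pi^{N/2}\Gamma(\frac\alpha2)}{\Gamma(\frac\mu2)}\,
\frac{\Gamma(\frac{\tau+i\xi}2)\,\Gamma(\frac{\mu-\tau-i\xi}2)}{\Gamma(\frac{\alpha+\tau+i\xi}2)\,\Gamma(\frac{N-\tau-i\xi}2)},
\qquad L^{p+q-1}=\frac b{\hat\cK(0)} .
\end{equation}

\begin{lemma}\label{phase}
Under the assumptions of Theorem \ref{T1}, $d\,\xi\,{\rm Im}\,\hat\cK(\xi)\le0$ for all $\xi\in\R$.
\end{lemma}

\begin{proof}
Fix $\xi>0$ and let $\Theta(s)$, $s>0$, be a continuous argument of $\Gamma(\frac{s+i\xi}2)$. Then
$$\Theta'(s)=\sum_{n\ge0}\frac{\xi}{(s+2n)^2+\xi^2},\qquad \Theta(s+4)-\Theta(s)=\arg(s+i\xi)+\arg(s+2+i\xi)<\pi .$$
In particular $\Theta$ is increasing and concave. Since $\mu-\tau=\tau+d$, an argument of $\hat\cK(\xi)$ is
$$\Theta(\tau)-\Theta(\tau+d)-\Theta(\tau+\alpha)+\Theta(\tau+d+\alpha).$$
This number has the sign of $-d$. Its modulus is at most $\Theta(s+\min\{|d|,\alpha\})-\Theta(s)$ with $s=\min\{\tau,\tau+d\}$. As $d>-\tau\ge-2$, we have $\min\{|d|,\alpha\}\le4$, so the modulus is less than $\pi$.
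\end{proof}

In high dimensions $\cK$ is governed by the kernel
\begin{equation}\label{K}
K(t)=K_{\tau,\mu}(t)=e^{-\tau t}(1+e^{-2t})^{-\mu/2},\qquad
\hat K(\xi)=\frac{\Gamma(\frac{\tau+i\xi}2)\,\Gamma(\frac{\mu-\tau-i\xi}2)}{2\Gamma(\frac\mu2)} .
\end{equation}
Note that $|K^{(i)}|\le C_iK$ for every $i$.

\begin{lemma}\label{largeN}
We have $\cK(t)=|S^{N-1}|K(t)Y_N(1/\cosh t)$, where $Y_N$ depends only on $N$ and $\mu$, and $Y_N\to1$ in $C^2[0,1]$ as $N\to\infty$ with $\mu$ fixed.
\end{lemma}

\begin{proof}
$Y_N(z)$ is the mean of $(1-z\sigma_1)^{-\mu/2}$ over $S^{N-1}$. Thus $Y_N(0)=1$, and for $i=1,2$ and large $N$,
$$|Y_N^{(i)}(z)|\le C\sqrt N\int_0^1s(1-s^2)^{(N-7-\mu)/2}ds\le CN^{-1/2}.$$
This proves the lemma.
\end{proof}

The potential of a lattice of unit masses with spacing $\ell$ is
\begin{equation}\label{P}
P_\ell(t)=\sum_{j\in\Z}K(t-j\ell)=\frac1\ell\sum_{n\in\Z}\hat K(n\xi)e^{in\xi t},\qquad \xi=\frac{2\pi}\ell .
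\end{equation}
By Proposition \ref{zeros} with $n=1$, the function $P_\ell'$ has at most two zeros per period, counted with multiplicity. So $P_\ell$ has exactly two critical points per period, a nondegenerate minimum and a nondegenerate maximum. We call $\ell$ \emph{balanced} if the minimum is at $0$, that is,
$$P_\ell'(0)=0<P_\ell''(0).$$
For $\mu>4$, let $\cT_\mu$ be the set of $\tau\in(0,2)$ for which some balanced $\ell$ satisfies
\begin{equation}\label{flat}
\|(\log P_\ell)''\|_\infty<\frac{(2-\tau)^2}{1000(1+\ell^2)}
\end{equation}
and
\begin{equation}\label{trans}
\partial_\ell\big[P_\ell'(0)\big]=\sum_{j\in\Z}jK''(j\ell)\ne0 .
\end{equation}
This set is open by the implicit function theorem.

\begin{lemma}\label{lattice}
For every $\mu>4$ there is $\tau_\mu\in(0,2]$ such that $(0,\tau_\mu)\setminus\cT_\mu$ is countable. One can take $\tau_\mu\to2$ as $\mu\to\infty$.
\end{lemma}

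\begin{proof}
{\it Step 1: a balanced spacing exists if $\mu>4+2\tau$.} Fix $\tau$ and consider the kernels $K_{\tau,\mu'}$ with $2\tau\le\mu'\le\mu$. The minimum points of $P_\ell$ form a set $\ell(\sigma(\ell,\mu')+\Z)$ with $\sigma$ continuous. By Stirling's formula, uniformly in $\mu'$,
$$\hat K(\xi)=\frac{\pi}{\Gamma(\mu'/2)}\Big(\frac\xi2\Big)^{\mu'/2-1}e^{-\pi\xi/2}\,e^{-i\pi(\mu'-2\tau)/4}(1+o(1))\quad{\rm as}\ \xi\to+\infty .$$
So the first harmonic in \eqref{P} dominates the higher ones as $\ell\to0$. After adding an integer, $\sigma$ extends continuously to $\ell=0$ with
$$\sigma(0,\mu')=\frac{\mu'-2\tau-4}8 .$$
For $\mu'=2\tau$ the kernel is even, so $\sigma\in\frac12\Z$, and hence $\sigma(\ell,2\tau)=-\frac12$ for all $\ell$. If $\ell_1$ is large, then $P_{\ell_1}(\ell_1/2)<K(0)<P_{\ell_1}(0)$ for all $\mu'$, so $\sigma(\ell_1,\mu')$ is never an integer. Therefore $\sigma(\ell_1,\mu)<0<\sigma(0,\mu)$, and $\sigma(\ell,\mu)=0$ for some $\ell>0$.

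\smallskip
{\it Step 2: the bound \eqref{flat}.} For $s>0$ the function $|\Gamma(s+iy)|$ decreases in $y\ge0$. We use this for the second Gamma factor in \eqref{K}, and Stirling's formula for the first. Uniformly in $\mu>4$ and $\tau\in(0,2)$ we obtain
$$|\hat K(\xi)|\le C(\xi_0)\,\tau e^{-\xi/2}\hat K(0)\quad(\xi\ge\xi_0>0),\qquad
\sum_{n\ge2}n^2|\hat K(n\xi)|=o(|\hat K(\xi)|)\quad(\xi\to\infty).$$
In particular, for every $\ell_1>0$,
\begin{equation}\label{osc}
\big\|\ell P_\ell/\hat K(0)-1\big\|_{C^2}\le C(\ell_1)\,\tau e^{-1/\ell}\quad{\rm for}\ \ell\le\ell_1 .
\end{equation}
If $\mu>4+2\tau$, then $K'>0$ on $(-\infty,0]$, $K'(0)\ge2^{-\mu/2}$ and $K'\ge-\tau e^{-\tau t}$. Hence $P_\ell'(0)\ge2^{-\mu/2}-1/\ell$, and every balanced $\ell$ is at most $2^{\mu/2}$. By Step 1 and \eqref{osc}, there is $\tau_\mu>0$ such that every $\tau<\tau_\mu$ has a balanced $\ell$ satisfying \eqref{flat}. We take the largest such $\tau_\mu\le2$.

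Now fix $\bar\tau<2$. There is $\Xi$, independent of $\mu$ and of $\tau\le\bar\tau$, such that for $\xi=2\pi/\ell\ge\Xi$ the bound \eqref{flat} holds and $2\pi\sigma$ is within distance $1$ of $\pi-\arg\hat K(\xi)$ modulo $2\pi$. Let $\psi=\Gamma'/\Gamma$. On $[\Xi,\Xi+1]$ we have
$$\frac{d}{d\xi}\arg\hat K=\frac12{\rm Re}\Big[\psi\Big(\frac{\tau+i\xi}2\Big)-\psi\Big(\frac{\mu-\tau-i\xi}2\Big)\Big]=-\frac12\log\mu+O(1).$$
For large $\mu$, therefore, $\sigma$ takes an integer value on this interval. Thus $\tau_\mu\ge\bar\tau$ for large $\mu$.

\smallskip
{\it Step 3: condition \eqref{trans}.} Fix $\mu$. The function $F(\ell,\tau)=P_\ell'(0)$ is real analytic. For real $a\ne0$ let $E_a$ be the one-sided exponential probability density with $\hat E_a(\xi)=a/(a+i\xi)$. Let $a$ run over the numbers $\tau+2n$ and $-(\mu-\tau+2n)$, $n\ge0$. The partial fraction expansion of $\psi$ gives, with $c$ independent of $\xi$,
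$$i\xi\,\partial_\tau\log\hat K(\xi)=c\,i\xi+\sum_a\frac{(i\xi)^2}{a(a+i\xi)}=c\,i\xi+\sum_a\Big(\hat E_a(\xi)-1+\frac{i\xi}a\Big).$$
We insert this in \eqref{P}; the double series converges absolutely. If $\ell$ is balanced, we get
$$\partial_\tau F=\sum_a\big[(E_a*P_\ell)(0)-P_\ell(0)\big]>0,$$
because $0$ is a global minimum point of the nonconstant function $P_\ell$. Hence the balanced pairs $(\ell,\tau)$ are covered by countably many analytic graphs $\tau=\tau(\ell)$. Condition \eqref{trans} can fail only when $\tau$ is a critical value of one of these functions, and there are countably many such values.
\end{proof}

We turn to the nondegeneracy of a balanced lattice. For $r=0,1,2$ and $\theta\in\R$ put
$$S_r(\theta)=\sum_{j\in\Z}K^{(r)}(j\ell)e^{-ij\theta},\qquad H=S_0S_2-S_1^2,\qquad \cD=H-S_2(0)S_0 .$$
These functions are real analytic. If $\ell$ is balanced, then $S_1(0)=0<S_2(0)$.

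\begin{lemma}\label{det}
If $\ell$ is balanced, then $\cD(\theta)\ne0$ for $\theta\notin2\pi\Z$.
\end{lemma}

\begin{proof}
For real $n$-periodic sequences $(A_j,B_j)$ let
$$\Phi(t)=\sum_{j\in\Z}\big[A_jK(t-j\ell)+B_jK'(t-j\ell)\big].$$
The map $(A_j,B_j)_j\mapsto(\Phi(j\ell),\Phi'(j\ell))_j$ is a convolution on $\Z/n\Z$. Its symbol is the matrix with rows $(S_0,S_1)$ and $(S_1,S_2)$, taken at $\theta\in\frac{2\pi}n\Z$.

This map is injective. Indeed, a nonzero element of its kernel gives $2n$ zeros per period, so by Proposition \ref{zeros} all $B_j$ have the same strict sign. Summing $n$ consecutive translates of $\Phi$, we find a function $AP_\ell+BP_\ell'$ with $B\ne0$ and a double zero at $0$. This contradicts $P_\ell'(0)=0<P_\ell''(0)$. Hence $H\ne0$ on $2\pi\mathbb Q$.

Next take the $\Phi$ with $\Phi(j\ell)=0$ for all $j$, $\Phi'(0)=1$, and $\Phi'(j\ell)=0$ for $0<j<n$. It has at least $2n-1$ zeros per period, so its coefficients $B_j$ again have the same strict sign. They satisfy
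$$\sum_{j=0}^{n-1}B_je^{-ij\theta}=\frac{S_0(\theta)}{H(\theta)}\quad{\rm for}\ \theta\in\frac{2\pi}n\Z,\qquad{\rm and\ so}\qquad \sum_{j=0}^{n-1}B_j=\frac1{S_2(0)}>0 .$$
Thus $\varphi:=S_2(0)S_0/H$ coincides on $\frac{2\pi}n\Z$ with the Fourier transform of a strictly positive probability vector on $\Z/n\Z$. In particular $|\varphi|\le1$ on $2\pi\mathbb Q$. Being a quotient of analytic functions, $\varphi$ therefore extends analytically to $\R$.

Write $\varphi=\sum_j\varphi_je^{-ij\theta}$. We have shown that $\sum_k\varphi_{j+kn}>0$ for all $j$ and $n$. Letting $n\to\infty$ gives $\varphi_j\ge0$. Also $\sum_j\varphi_j=1$, and $\{j:\varphi_j>0\}$ is not contained in $n\Z$ for any $n\ge2$. Consequently $\varphi(\theta)\ne1$ for $\theta\notin2\pi\Z$.

Since $\cD=H(1-\varphi)$, it remains to show that $H$ has no real zero. Suppose $H(\theta)=0$. Then $\theta\notin2\pi\mathbb Q$. As $\varphi$ is bounded, $S_0(\theta)=0$, and then $S_1(\theta)=0$. So for every $\phi\in\R$ the function $\sum_j\cos(j\theta+\phi)K(t-j\ell)$ has double zeros at $0$ and $\ell$. Apply $(\partial_t+\tau+2)(\partial_t+\tau)$ and use \eqref{ladder} and Rolle's theorem. We find that
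$$\Psi_{\theta,\phi}(t)=\sum_j\cos(j\theta+\phi)K_{\tau+4,\mu+4}(t-j\ell)$$
changes sign at least twice in $(0,\ell)$. Here we use that $\Psi_{\theta,\phi}$ is analytic, and is not identically zero because $\hat K_{\tau+4,\mu+4}$ has no zeros. By compactness in $\phi$, the function $\Psi_{\theta',\phi}$ also changes sign twice in $(0,\ell)$ for all $\phi$ and all $\theta'$ near $\theta$. Choose such a $\theta'$ in $\frac{2\pi}n\Z$ for some $n$. Then $\Psi_{\theta',0}$ has $2n$ zeros in $[0,n\ell)$, although all its coefficients $B_j$ vanish. This contradicts Proposition \ref{zeros}.
\end{proof}

Let $\ell$ be balanced and $m=1/P_\ell(0)$. For $X=(X_j^1,X_j^2)_j\in l^\infty(\Z;\R^2)$ with $\|X\|_\infty\le\ell/2$ we define
\begin{equation}\label{WX}
m_j=m(1+X_j^1),\quad t_0=0,\quad t_{j+1}-t_j=\ell+X_j^2,\quad W_X(t)=\sum_jm_jK(t-t_j).
\end{equation}
In particular $W_0=mP_\ell$. We use the spacings as unknowns, instead of the positions, in order to remove the translation invariance.

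\begin{proposition}\label{inv}
Assume that $\ell$ is balanced and satisfies \eqref{trans}. Then
$$\big(W_X(t_j)-1,\ W_X'(t_j)\big)_{j\in\Z}=\cL X+O(\|X\|_\infty^2)\quad{\rm in}\ \ l^\infty,$$
where $\cL$ is invertible and $\cL^{-1}$ is the convolution with a summable sequence of matrices.
\end{proposition}

\begin{proof}
We have $|t_j-t_k-(j-k)\ell|\le|j-k|\,\|X\|_\infty$, and the derivatives of $K$ decay exponentially. Taylor's formula gives the expansion, with $\cL$ a convolution with exponentially decaying coefficients. For $X_j=(A,Y)e^{ij\theta}$ and $B=Y/(e^{i\theta}-1)$ one computes
$$(\cL X)_j=me^{ij\theta}\big(S_0A-S_1B,\ S_1A+(S_2(0)-S_2)B\big).$$
So the symbol of $\cL$ has determinant $-m^2\cD(\theta)/(e^{i\theta}-1)$. It is nonzero for $\theta\notin2\pi\Z$ by Lemma \ref{det}. It is nonzero at $\theta=0$ because $\cD(0)=0$ and
$$\cD'(0)=S_0(0)S_2'(0)=-iS_0(0)\sum_jjK''(j\ell)\ne0 .$$
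Wiener's lemma completes the proof.
\end{proof}

\section{Classification of singularities}

In this section the assumptions of Theorem \ref{T1} are in force, and $w=w_u$, $W=W_u$. We put
$$v=\beta+\frac{w'}w=\partial_t\log u,\qquad h=Ww^{p-2}-\lambda e^{-2t}.$$
Then \eqref{EF} becomes
\begin{equation}\label{ric}
v'=v(N-2-v)-h,\qquad t>0 .
\end{equation}

\begin{proposition}\label{conv}
The function $v$ is bounded on $[1,\infty)$, and $w(t)$ tends to $0$ or to $L$ as $t\to\infty$.
\end{proposition}

\begin{proof}
Since $h\ge-1$, a value $v<-1$ would force blow-up in finite time, and $v'<0$ whenever $v>N$. So $v$ is bounded on $[1,\infty)$. This gives $|w'|\le Cw$ and, by \eqref{ric}, $\int_t^{t+1}h\le C$. The first estimate implies $W\ge cw^p$ for $t\ge2$. The second then bounds $\int_t^{t+1}w^{2p-2}$, so $w$ is bounded on $[0,\infty)$. With $f=w^p$ we have
\begin{equation}\label{tail}
W(t)=\int_0^\infty\cK(t-s)f(s)\,ds+O(e^{-\tau t}),\qquad t\ge1 .
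\end{equation}
Hence $W$, $w'$, $w''$ and $f'$ are bounded on $[1,\infty)$.

Let $f_T=\chi_Tf$, where $\chi_T$ is a smooth cutoff, bounded in $C^1$, equal to $1$ on $[2,T]$ and supported in $[1,T+1]$. Multiply \eqref{EF} by $w'$ and integrate. Using \eqref{tail} and $\int(1+|t|)\cK<\infty$, we get, uniformly in $T$,
\begin{align*}
pd\int_2^Tw'^2&=\int_2^TWf'+O(1)=\int_\R(\cK*f_T)f_T'+O(1)\\
&=\frac1{2\pi}\int_\R\xi\,{\rm Im}\,\hat\cK(\xi)\,|\hat f_T(\xi)|^2d\xi+O(1).
\end{align*}
Multiplying by $d\ne0$ and using Lemma \ref{phase}, we find $w'\in L^2(2,\infty)$. Hence $w'\to0$. Every limit of translates $w(\cdot+T_n)$ with $T_n\to\infty$ is thus a constant $c\ge0$, and $bc=\hat\cK(0)c^{2p-1}$. So $c\in\{0,L\}$. The set of limit points of $w$ is connected, which ends the proof.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T1}.}
By Proposition \ref{conv} we may assume that $w\to0$. Then $W\to0$, and $h\to0$ because $p\ge2$. If $\liminf v<0$, then \eqref{ric} gives $v\to-\infty$, which is impossible. If $\limsup v>0$, then \eqref{ric} gives $\liminf v\ge N-2>\beta$, which contradicts $w\to0$. Therefore $v\to0$, and $u=O(|x|^{-\epsilon})$ for every $\epsilon>0$.

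It follows that $I_\alpha[u^p]$ is bounded near the origin, so $h=O(e^{-t})$. Integrating \eqref{ric} from $+\infty$ gives $|v(t)|\le\int_t^\infty|h|=O(e^{-t})$. Hence $u$ has a finite positive limit at the origin. It solves the equation in $B_1$ in the sense of distributions, and it is $C^2$ there by elliptic regularity.\hfill$\Box$

\section{Existence}

We now prove Theorem \ref{T2}, with $\cT_\mu$ and $\tau_\mu$ as in Section 2. Since $\cT$ is compact, it suffices to consider a sequence of parameters with
$$N\to\infty,\qquad\alpha=N-\mu,\qquad\tau\to\tau_0\in\cT_\mu,\qquad|d|\le D,$$
and to prove $(i)$ and $(ii)$ for all its terms with $N$ large. The symbol $o(1)$ refers to this sequence. Constants do not depend on $N$ unless we say so, and they never depend on $\omega$.

From now on $K=K_{\tau_0,\mu}$, and $\ell$ is a balanced spacing satisfying \eqref{flat} and \eqref{trans} for $\tau_0$. Let $s_*\in(0,\ell)$ be the maximum point of $W_0=mP_\ell$. We put
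$$\kappa=2-\tau_0,\qquad g_0=\kappa^{-1}\log W_0,\qquad c_*=\frac\kappa{100(1+\ell^2)},$$
so that $\|g_0''\|_\infty<c_*/10$. The small parameter is $\e=b^{-1/2}\sim2/N$. We have $p\to2$ and $q=1+\e\kappa_\e$ with $\kappa_\e\to\kappa$.

We shall solve, on the whole line,
\begin{gather}
-\e^2w''+\e^2dw'+(1+\e^2Q)w=Ww^q,\label{ode}\\
W(t)=\int_\R G(t,s)w(s)^p\,ds,\label{int}
\end{gather}
where
$$Q(t)=\chi(t)e^{-2t},\qquad G(t,s)=\frac{\cK(t-s)}{|S^{N-1}|}\big[1-\chi(t)(1-\eta(s))\big].$$
For part $(i)$ we take $\chi=0$ and $\eta=1$. For part $(ii)$ we take a fixed smooth $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,-1]$ and $\chi=1$ on $[0,\infty)$, and a smooth $\eta:\R\to(0,1]$ with $\eta=1$ on $[-N,\infty)$ and $\eta(s)=\exp(-e^{-s})$ near $-\infty$.

Given a bounded positive solution of \eqref{ode}--\eqref{int}, define $u$ by
\begin{equation}\label{back}
w_u=c_0\,\eta^{1/p}w,\qquad c_0^{p+q-1}|S^{N-1}|=b .
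\end{equation}
In case $(i)$, $W_u=c_0^p|S^{N-1}|W$, and $u$ solves \eqref{global}. In case $(ii)$ this identity holds for $t\ge0$, and $u$ solves \eqref{local} with $\lambda=1$. In that case $u$ decays exponentially, and $u\in L^p(\R^N)$ because $p\beta<N$.

In both cases $0\le Q\le e^2$. The bracket in $G$ equals $1$ unless $t-s\ge N-1$, so Lemma \ref{largeN} gives
\begin{equation}\label{GK}
\sum_{i=0}^2\big|\partial_t^i\big(G(t,s)-K(t-s)\big)\big|\le o(1)\,e^{-\tau_0|t-s|/2}.
\end{equation}

We first study the equation for a single bubble. Let $\gamma$ be one of the nonzero numbers $g_0''(0)$ and $g_0''(s_*)$, and consider
\begin{equation}\label{log}
-z''=f(y,z):=\kappa\Big(\log z+\frac\gamma2y^2\Big)z,\qquad f(y,0)=0 .
\end{equation}
It has the solution
$$Z(y)=\exp\Big(\frac k\kappa-\frac k2y^2\Big),\qquad k=\frac{\kappa+\sqrt{\kappa^2-8\kappa\gamma}}4 .$$
The linearized equation at $Z$ is
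\begin{equation}\label{lin}
-\varphi''+k^2y^2\varphi=(k+\kappa)\varphi .
\end{equation}
The harmonic oscillator has eigenvalues $k(2n+1)$, $n\ge0$. Since $k>\kappa/4$ and $k\ne\kappa/2$, equation \eqref{lin} has no nonzero solution in $L^2(\R)$.

Put $\bar z(y)=e^{-(c_*+\gamma/2)y^2}$. As $k/2>c_*+\gamma/2>0$, we can fix $R$ such that, for both values of $\gamma$,
\begin{equation}\label{R}
\kappa c_*R^2\ge16(1+D),\qquad Z(y)<\bar z(y)\quad{\rm for}\ |y|\ge R .
\end{equation}
The function $\bar z$ is a supersolution of \eqref{log}, because $(2c_*+\gamma)^2\le\kappa c_*$. Moreover,
$$\partial_zf\le\kappa(1-c_*y^2)\le-\kappa\quad{\rm for}\ |y|\ge R,\ 0<z\le\bar z(y).$$
So for $0<A<\bar z(R)$ there is exactly one solution $z^A$ on $[R,\infty)$ with $z^A(R)=A$ and $0\le z^A\le\bar z$. The same holds on $(-\infty,-R]$.

For small $\zeta\in\R^2$, solve \eqref{log} on $[-R,R]$ with $(z,z')(0)=(Z(0),0)+\zeta$, and extend $z$ continuously to $\R$ by these exterior solutions. Let $J(\zeta)\in\R^2$ be the pair of jumps of $z'$ at $\pm R$. Then $J(0)=0$.

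\begin{lemma}\label{match}
The map $J$ is differentiable at $0$, and $J'(0)$ is invertible.
\end{lemma}

\begin{proof}
The solution on $[-R,R]$ is smooth in $\zeta$. On $[R,\infty)$ the quotient $\varphi_A=(z^A-Z)/(A-Z(R))$ satisfies
$$-\varphi_A''+V_A\varphi_A=0,\qquad V_A=-\int_0^1\partial_zf\big(y,Z+s(z^A-Z)\big)\,ds\ge\kappa,$$
with $\varphi_A(R)=1$ and $\varphi_A(\infty)=0$. Hence $0\le\varphi_A\le e^{-\sqrt\kappa(y-R)}$. As $A\to Z(R)$, it follows that $z^A\to Z$ uniformly. Then $\varphi_A$ converges in $C^1_{loc}[R,\infty)$ to the unique decaying solution of \eqref{lin} with value $1$ at $R$. The same holds on the left, so $J$ is differentiable at $0$. If $J'(0)\zeta=0$, the solution of \eqref{lin} with Cauchy data $\zeta$ decays exponentially at both ends. Hence $\zeta=0$.
\end{proof}

We fix $\varrho>0$ so small that, for both values of $\gamma$ and all $|\zeta|\le\varrho$, the interior solution is positive on $[-R,R]$ and
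\begin{equation}\label{rho}
z(\pm R)<\bar z(R),\qquad |\zeta-J'(0)^{-1}J(\zeta)|\le\varrho/2 .
\end{equation}

Next we consider \eqref{ode} with $W$ given. We call $W\in C^2(\R)$ \emph{$\delta$-admissible}, with nodes $(t_j)$, if for all $j$
$$|t_{j+1}-t_j-\ell|\le\delta,\qquad\|W(t_j+\cdot)-W_0\|_{C^2[-2\ell,2\ell]}\le\delta .$$
For small $\delta$, the critical points of such a $W$ are uniformly nondegenerate. They are minima $x_{2j}=t_j+O(\delta)$ and maxima $x_{2j+1}=t_j+s_*+O(\delta)$. We put
$$g=\kappa_\e^{-1}\log W,\qquad \cA=2\Z\cup\{2j+1:\ \omega_j=1\}.$$
For small $\delta$ and large $N$ we have $|g''|\le c_*/10$. A bubble will be placed at $x_i$ for each $i\in\cA$, and near $x_i$ we use the variable
$$z_i(y)=e^{g(x_i)/\e}\,w(x_i+\sqrt\e\,y).$$
Let $\mathsf A_i$ be the matrix $J'(0)$, with $\gamma=g_0''(0)$ for even $i$ and $\gamma=g_0''(s_*)$ for odd $i$.

\begin{proposition}\label{bumps}
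There are $\delta_0,c_1,C_1>0$ such that the following holds for large $N$. To every $\delta_0$-admissible $W$ and every $\zeta=(\zeta_i)_{i\in\cA}$ with $|\zeta_i|\le\varrho$ one can assign a positive continuous function $w=w[W,\zeta]$ such that:

$(i)$ $w$ solves \eqref{ode} away from the points $x_i\pm R\sqrt\e$, $i\in\cA$, and the pair $J_i$ of jumps of $z_i'$ at $\pm R$ satisfies $|\zeta_i-\mathsf A_i^{-1}J_i|\le\varrho$;

$(ii)$ $e^{g/\e}w\le C_1$ on $\R$, and $e^{g/\e}w\ge C_1^{-1}$ for $|t-x_i|\le R\sqrt\e$, $i\in\cA$;

$(iii)$ $e^{g(x_i)/\e}w(x_i)\le e^{-c_1/\e}$ for $i\notin\cA$;

$(iv)$ for fixed $N$ and $\omega$, the function $w\in C_{loc}(\R)$ and each $J_i$ depend continuously on $W\in C^2_{loc}(\R)$ and on $(t_j)$, $(\zeta_i)$ in the product topology. If $Q=0$, the assignment commutes with translations.
\end{proposition}

\begin{proof}
{\it Step 1: near the points $x_i$, $i\in\cA$.} In terms of $z=z_i$, equation \eqref{ode} reads
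\begin{equation}\label{resc}
-z''+\sqrt\e\,dz'+\e Qz=\frac{(e^{U}z)^{\e\kappa_\e}-1}\e\,z,\qquad U(y)=\frac{g(x_i+\sqrt\e y)-g(x_i)}\e .
\end{equation}
Let $\delta\to0$ and $N\to\infty$. Then $U\to\gamma y^2/2$ locally uniformly, and the right-hand side tends to $f(y,z)$ locally uniformly on $\R\times[0,\infty)$. Both limits are uniform in $W$ and $i$. We define $z_i$ on $[-R,R]$ as the solution of \eqref{resc} with Cauchy data $(Z(0),0)+\zeta_i$. It is close in $C^1$ to the corresponding solution of \eqref{log}. This gives $(ii)$ on these intervals.

\smallskip
{\it Step 2: between two bubbles.} Let $i<i'$ be consecutive elements of $\cA$, and put
$$\Sigma=[x_i+R\sqrt\e,\ x_{i'}-R\sqrt\e],\qquad h(t)=\frac{(t-x_i)(x_{i'}-t)}{x_{i'}-x_i},\qquad\phi=g+c_*h^2,\qquad\bar w=e^{-\phi/\e}.$$
On $\Sigma$ we have $\frac12{\rm dist}(t,\{x_i,x_{i'}\})\le h\le\ell/2$, $|h'|\le1$ and $|(h^2)''|\le3$. Since $g'$ vanishes at $x_i$ and $x_{i'}$, we also have $|g'|\le c_*h/5$. Consequently
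$$\phi'^2\le5c_*^2h^2\le\frac{\kappa c_*h^2}{20},\qquad|\phi'|\le1,\qquad|\phi''|\le1,\qquad1-e^{-\kappa_\e c_*h^2}\ge\frac{\kappa c_*h^2}2 .$$
Insert $\bar w$ in \eqref{ode}. The difference of the two sides, divided by $\bar w$, is
$$\e\phi''-\phi'^2-\e d\phi'+\e^2Q+1-e^{-\kappa_\e c_*h^2}\ge\frac{\kappa c_*h^2}4-(1+D)\e\ge0,$$
by \eqref{R} and $h^2\ge R^2\e/4$. So $\bar w$ is a supersolution on $\Sigma$, and $0$ is a subsolution. Since $c_*h^2\ge\e$, we have
$$qW\bar w^{q-1}=(1+\e\kappa_\e)e^{-\kappa_\e c_*h^2}\le1,$$
so the comparison principle holds for functions between $0$ and $\bar w$.

In the rescaled variable at either end of $\Sigma$, the barrier $\bar w$ tends to $\bar z$ locally uniformly. By \eqref{rho}, the boundary values given by Step 1 lie below it. Hence the Dirichlet problem on $\Sigma$ has exactly one solution with $0\le w\le\bar w$, and this solution is positive. This completes the definition of $w$ and proves $(ii)$. If $i\notin\cA$, then $h(x_i)\ge\frac14\min\{s_*,\ell-s_*\}$, which proves $(iii)$. Property $(iv)$ follows from the continuity of the points $x_i$ and from uniqueness in Steps 1 and 2.

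\smallskip
{\it Step 3: the jumps.} Suppose the estimate in $(i)$ fails along a sequence with $\delta\to0$ and $N\to\infty$. We may assume that the offending index $i$ has constant parity and that $\zeta_i\to\zeta_*$. On the two adjacent exterior intervals, $z_i$ solves \eqref{resc} and lies below the rescaled barrier. A subsequence therefore converges in $C^1_{loc}(\{|y|\ge R\})$ to a solution of \eqref{log} between $0$ and $\bar z$. By uniqueness, this is the exterior solution used to define $J(\zeta_*)$. Thus $J_i\to J(\zeta_*)$, which contradicts \eqref{rho}.
\end{proof}

The mass of $w[W,\zeta]^p$ is exponentially sensitive to $W$, so we cannot iterate \eqref{int} directly. We treat the masses and the normalized shapes of the bubbles as separate unknowns.

\medskip
\noindent{\bf Proof of Theorem \ref{T2}.}
We first choose $\delta>0$ small, and then $N$ large. The constants below do not depend on $\delta$. Let $\cS$ be the set of triples $(X,\rho,\zeta)$ such that $\|X\|_\infty\le\delta$, $|\zeta_i|\le\varrho$ for $i\in\cA$, and $\rho=(\rho_j)_{j\in\Z}$ is a sequence of probability measures on $[-\ell,\ell]$ with
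$$\int|s|\,d\rho_j(s)\le\delta^2 .$$
We give the measures the weak topology and $\cS$ the product topology. Then $\cS$ is compact, convex and metrizable.

\smallskip
{\it Step 1: a map on $\cS$.} With $m_j$ and $t_j$ as in \eqref{WX}, set
\begin{equation}\label{defW}
W(t)=\sum_jm_j\int G(t,t_j+s)\,d\rho_j(s).
\end{equation}
By \eqref{GK} and the decay of the derivatives of $K$,
\begin{equation}\label{close}
\|W-W_X\|_{C^2(\R)}\le C\delta^2+o(1),\qquad\|W_X(t_j+\cdot)-W_0\|_{C^2[-2\ell,2\ell]}\le C\delta .
\end{equation}
So $W$ is $C\delta$-admissible, and we can take $w=w[W,\zeta]$. Let
$$\Omega_j=[x_{2j-1},x_{2j+1}],\qquad M_j=\int_{\Omega_j}w^p,\qquad
\mathcal E_j=\Big(\big(m_j/M_j\big)^{(q-1)/p}-1,\ W'(t_j)\Big).$$
We define
$$\tilde X=X-\cL^{-1}\mathcal E,\qquad d\tilde\rho_j(s)=M_j^{-1}\,(w^p{\bf 1}_{\Omega_j})(x_{2j}+s)\,ds,\qquad\tilde\zeta_i=\zeta_i-\mathsf A_i^{-1}J_i .$$

\smallskip
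{\it Step 2: $(\tilde X,\tilde\rho,\tilde\zeta)\in\cS$.} Proposition \ref{bumps}$(i)$ gives $|\tilde\zeta_i|\le\varrho$. On $\Omega_j$, the difference $g(t)-g(x_{2j})$ lies between two positive constant multiples of $(t-x_{2j})^2$. Proposition \ref{bumps}$(ii)$ therefore yields
\begin{equation}\label{mass}
C^{-1}\sqrt\e\le M_j\,e^{pg(x_{2j})/\e}\le C\sqrt\e,\qquad\int|s|\,d\tilde\rho_j\le C\sqrt\e\le\delta^2 .
\end{equation}
These bounds hold whether or not there are bubbles at the endpoints of $\Omega_j$. The measure $\tilde\rho_j$ is supported in $[-\ell,\ell]$, since $0<s_*<\ell$.

We raise the first estimate to the power $(q-1)/p=\e\kappa_\e/p$. Using $W'(x_{2j})=0$ and $x_{2j}-t_j=O(\delta)$, we get
$$\big(m_j/M_j\big)^{(q-1)/p}=W(x_{2j})+o(1)=W(t_j)+O(\delta^2)+o(1).$$
By \eqref{close} and Proposition \ref{inv}, $\|\mathcal E-\cL X\|_\infty\le C\delta^2+o(1)$. Hence $\|\tilde X\|_\infty\le C\delta^2+o(1)\le\delta$.

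\smallskip
{\it Step 3: the fixed point.} By dominated convergence in \eqref{defW}, $W\in C^2_{loc}$ depends continuously on $(X,\rho)$. By Proposition \ref{bumps}$(iv)$, each of $\mathcal E_j$, $\tilde\rho_j$ and $\tilde\zeta_i$ is then continuous on $\cS$. So is each $\tilde X_j$, because $\mathcal E$ is uniformly bounded and $\cL^{-1}$ has summable coefficients. The Schauder--Tychonoff theorem gives a fixed point.

At a fixed point all $J_i$ vanish, so $w$ is a $C^2$ solution of \eqref{ode} on $\R$. Also $\mathcal E=0$, so $m_j=M_j$ and $t_j=x_{2j}$. Since $\rho=\tilde\rho$, formula \eqref{defW} becomes
$$W(t)=\sum_j\int_{\Omega_j}G(t,s)w(s)^p\,ds,$$
which is \eqref{int}.

Suppose in case $(i)$ that $\omega$ has period $n$. The triples with $X,\rho$ of period $n$ and $\zeta$ of period $2n$ form a closed convex subset of $\cS$, which the map preserves. A fixed point in this subset gives a function $w$ of period $t_n$.

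\smallskip
{\it Step 4: the itinerary.} Put $s_j=x_{2j+1}$. Since $x_0=t_0=0$, we have $s_j>0$ exactly for $j\ge0$. Admissibility gives condition $(b)$ of Definition \ref{itin} and the lower bound for $|W'|+|W''|$. Now fix $N$. By Proposition \ref{bumps}$(ii)$, $w$ is bounded above on $\R$, and bounded away from zero at the points $t_j$. Harnack's inequality for \eqref{ode} gives a positive lower bound on $\R$. These bounds depend on $N$ but not on $\omega$.

For small $\delta$ and large $N$ we have $|g(s_j)-g_0(s_*)|\le c_1/4$. Put $\Lambda_0=e^{-(g_0(s_*)+c_1/2)/\e}$. By Proposition \ref{bumps}$(ii)$ and $(iii)$,
$$w(s_j)\ge C_1^{-1}e^{c_1/(4\e)}\Lambda_0\ge2\Lambda_0\quad{\rm if}\ \omega_j=1,\qquad w(s_j)\le\Lambda_0\quad{\rm if}\ \omega_j=0 .$$
So the function $u$ in \eqref{back} has all the required properties, with $\Lambda=c_0\Lambda_0$. The assertions about $\tau_\mu$ are contained in Lemma \ref{lattice}.\hfill$\Box$

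\medskip
\noindent{\bf Proof of Corollary \ref{C1}.}
$(i)$ By \eqref{EF} and Lemma \ref{largeN}, the functions $w_u$ and $W_u$ with $u\in\cX$ are bounded in $C^3(\R)$. The equation passes to $C^2_{loc}$ limits by dominated convergence. The critical points of $W_u$ are uniformly nondegenerate, so the conditions of Definition \ref{itin} pass to the limit too. Hence $\cX$ is compact.

Dilations act as translations in $t$. Let $\cY\subset\cX$ be the compact set of those $u$ for which $W_u$ has a local maximum at $0$, and label this point $s_0$. Translation by $s_1$ is a homeomorphism $T$ of $\cY$. The itinerary defines a continuous map $\pi:\cY\to\{0,1\}^\Z$, which intertwines $T$ with the shift and is onto by Theorem \ref{T2}. So the $(\frac12,\frac12)$ Bernoulli measure lifts to an ergodic $T$-invariant probability measure $\nu$, of entropy at least $\log2$. The flow is a suspension of $T$ with return time at most $2\ell$. By Abramov's formula its topological entropy is at least $(\log2)/(2\ell)$.

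$(ii)$ Apply Theorem \ref{T2}$(ii)$ to a sequence $\omega$ such that $(\omega_j)_{j\ge0}$ contains every finite word. Given $\omega'$, choose $j_n\to\infty$ such that $(\omega_{j+j_n})_j\to\omega'$. As in $(i)$, a subsequence of $w_u(\cdot+s_{j_n})$ converges. The term $e^{-2t}w$ disappears in the limit, so the limit defines a solution of \eqref{global} with itinerary $\omega'$. If $\omega'$ is not periodic, this solution is neither homogeneous nor log-periodic.

$(iii)$ By ergodicity, $\mathcal J$ is constant on a subset of $\cY$ of full $\nu$-measure. Suppose that $u,\tilde u\in\cY$ have the same singularity. Then $w_{\tilde u}-w_u(\cdot+c)\to0$ at $+\infty$ for some $c$. Hence $W_{\tilde u}-W_u(\cdot+c)\to0$ together with two derivatives, and the maximum points of these two functions approach each other. By Definition \ref{itin}$(c)$, there is $k\in\Z$ such that $\pi(\tilde u)_j=\pi(u)_{j+k}$ for all large $j$. For fixed $u$, this confines $\pi(\tilde u)$ to a set of Bernoulli measure zero. So countably many classes of solutions with the same singularity cannot cover a set of full measure.\hfill$\Box$

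\section{Appendix}

The kernel $K_{\tau,\mu}$ is a P\'olya frequency function. The next statement is a form of the cyclic variation diminishing property \cite{MSW}. We include a proof because we need multiplicities.

\begin{proposition}\label{zeros}
Let $0<\tau<\mu$, $\ell>0$ and $K=K_{\tau,\mu}$. Let $(A_j,B_j)_{j\in\Z}$ be a nonzero real sequence of period $n$, and let
$$\Phi(t)=\sum_{j\in\Z}\big[A_jK(t-j\ell)+B_jK'(t-j\ell)\big].$$
Then $\Phi$ has at most $2n$ zeros in $[0,n\ell)$, counted with multiplicity. If it has more than $2n-2$, then the $B_j$ are all positive or all negative.
\end{proposition}

\begin{proof}
Differentiation gives
\begin{equation}\label{ladder}
(\partial_t+\tau)K_{\tau,\mu}=\mu K_{\tau+2,\mu+2},\qquad(\mu-\tau-\partial_t)K_{\tau,\mu}=\mu K_{\tau,\mu+2}.
\end{equation}
For a continuous function $f$ on $\R/n\ell\Z$, let $\sch(f)$ be its number of sign changes. This number is even if finite, and it is lower semicontinuous under pointwise convergence. Convolution with the exponential density $E_a$ inverts $1+a^{-1}\partial_t$. So $\sch(E_a*f)\le\sch(f)$, by the mean value theorem applied to $e^{at}(E_a*f)$.

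By \eqref{ladder}, for every $r\ge1$ we can write $K/\int K=\Pi_r*k_r$. Here $\Pi_r$ is a convolution of $2r$ densities $E_a$, and $k_r$ is the probability density proportional to $K_{\tau+2r,\mu+4r}=K\,(2\cosh t)^{-2r}$. The $k_r$ form an approximate identity, so $\Pi_r*f\to K*f/\int K$ uniformly. Therefore
$$\sch(K*f)\le\sch(f).$$

Now $\Phi$ is the limit, as $h\downarrow0$, of the convolution of $K$ with
$$\sum_j\big[(A_j+B_j/h)\,\delta_{j\ell}-(B_j/h)\,\delta_{j\ell+h}\big].$$
These weights have at most $2n$ cyclic sign changes. For small $h$ they have at most $2n-2$, unless all $B_j$ have the same strict sign. Mollifying the atoms, we obtain the same bounds for $\sch(\Phi)$.

Finally, let $\Phi_0=\Phi$ and $\Phi_{r+1}=(\partial_t+\tau+2r)\Phi_r$. By \eqref{ladder}, $\Phi_r$ is a positive multiple of the sum defining $\Phi$, with $K$ replaced by $K_{\tau+2r,\mu+2r}$. So the bounds hold for $\sch(\Phi_r)$ as well. Each $\Phi_r$ is analytic, and it is not identically zero because the Fourier transform \eqref{K} has no zeros. Suppose $\Phi$ has $M$ zeros per period counted with multiplicity, each of order at most $r$. By Rolle's theorem, $\Phi_{r-1}$ has at least $M$ distinct zeros per period, and $\Phi_r$ changes sign between any two consecutive ones. Hence $M\le\sch(\Phi_r)$, and the proposition follows.
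\end{proof}

\end{document}
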